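\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,latexsym,theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}

\title{Skew branes and the Poincar\'e--Hopf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Answering a question of H. Steinhaus, B. Segre \cite{Se} found closed space curves no two of whose tangent lines are parallel. Such curves are now known as {\em skew loops}. Their higher-dimensional counterparts, the {\em skew branes}, are immersed submanifolds of codimension 2 whose tangent spaces at distinct points are never parallel.

Two kinds of obstructions are known. One concerns the position of the submanifold: quadrics carry no closed skew branes \cite{Se,Wh,G-S,Ta,S-S}. The other concerns its topology, and it is the subject of this note. Two tangent spaces of an oriented submanifold are called {\em negatively parallel} if they are the same vector space with opposite orientations. The following result is due to Lai \cite{Lai2}; it is Theorem 1 of the paper by Tabachnikov and Tyurina \cite{T-T}.

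\begin{theorem} \label{nonexist}
Suppose that a smooth closed oriented manifold $M^{2n}$, $n\geq 1$, is embedded in $\R^{2n+2}$ and has Euler characteristic $\chi\neq 0$. Then some two distinct points of $M$ have negatively parallel tangent spaces. If the embedding is generic, there are at least $\chi^2/4$ unordered pairs of such points.
\end{theorem}

Here {\em generic} means that, at every negatively parallel pair, the two branches of the Gauss map are immersed and transversal. This condition is open and dense (Lemma \ref{genpos}). It follows from the one imposed in \cite{T-T}, where the entire Gauss map is required to be an immersion with transversal self-intersections.

The two earlier proofs known to us find the homology class of the Gauss image in the oriented Grassmannian and then compute an intersection number. Lai relies on his study of the Schubert cells \cite{Lai1}. Tabachnikov and Tyurina take from \cite{Lai1} the middle homology group, and determine its intersection form from the Euler classes of the tautological bundles; this involves an orientation count for the map $E\mapsto E^{\perp}$.

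The proof in Section \ref{pf1} needs nothing about the topology of the Grassmannian. We write down a vector field on $M\times M$ that vanishes exactly at the parallel pairs. The sum of its indices is $\chi^2$. A one-line identity shows that the sum becomes zero if the signs at the negatively parallel pairs are reversed. Hence these pairs contribute $\chi^2/2$.

The method has classical models. Hopf's theorem that the Gauss map of a closed even-dimensional hypersurface has degree $\chi/2$ \cite{Ho} can be proved by projecting a constant vector to the tangent spaces and counting zeros. Webster \cite{We} and Banchoff and Farris \cite{B-F} count complex tangents by comparing tangent and normal fields. Parallel pairs appear as critical points of a function on $M\times M$ in \cite{Wh,Ta,S-S}, and Ghomi \cite{Gh} applies the Poincar\'e--Hopf theorem to a related problem on tangent lines of closed curves. We have not found the vector field (\ref{sections}) or the identity (\ref{key}) in the literature.

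In Section \ref{pf2}, which is independent of Section \ref{pf1}, we also shorten the proof of the principal existence result of \cite{T-T} (Theorem 3 there) by giving a formula.

\begin{theorem} \label{exist}
The unit sphere $S^{2n-1}\subset \R^{2n}\subset\R^{2n+1}$ has arbitrarily small perturbations that are skew branes.
\end{theorem}

The remaining theorems of \cite{T-T}, which are specific to surfaces in $\R^4$, are not discussed here.

\section{An index obstruction to the existence of skew branes} \label{pf1}

We use two textbook facts, both of which are also used in \cite{T-T}.

\smallskip

\noindent (A) Consider an oriented vector bundle of rank $k$ over a closed oriented $k$-manifold. The zeros of a section can be made non-degenerate by a perturbation supported near them. The algebraic number of zeros is then the same for all sections. For the tangent bundle, this number is the Euler characteristic (the Poincar\'e--Hopf theorem). See \cite[Chapter 5]{Hi}.

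\smallskip

\noindent (B) The normal bundle of a closed oriented embedded submanifold of Euclidean space has zero Euler class \cite[Corollary 11.4]{M-S}. In codimension 2 it is therefore trivial, since the Euler class is the only obstruction to a non-vanishing section of an oriented plane bundle.

\smallskip

Let $T_x$ and $N_x$ be the tangent and normal spaces at $x\in M$, viewed as oriented linear subspaces of $\R^{2n+2}$, with $T_x\oplus N_x$ positively oriented. By (B), we can choose a positive orthonormal basis $a_x,b_x$ of $N_x$ depending smoothly on $x$. Let $p_x$ be the orthogonal projection onto $T_x$. Let $J_x$ be the skew-symmetric operator that vanishes on $T_x$ and rotates $N_x$ through $+\pi/2$.

Denote by $Z_+$ and $Z_-$ the sets of pairs $(x,y)\in M\times M$ for which $T_x$ and $T_y$ coincide with the same and with opposite orientations, respectively. The diagonal lies in $Z_+$. Consider the following sections of two oriented bundles over $M\times M$:
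\begin{equation} \label{sections}
\begin{array}{l}
v(x,y)=(p_x a_y,\ p_y J_x a_y)\in T_x\oplus T_y,\\[3pt]
s(x,y)=(p_x a_y,\ p_x b_y)\in T_x\oplus T_x.
\end{array}
\end{equation}
The first one is a vector field on $M\times M$.

\begin{lemma} \label{compare}
Both $v$ and $s$ have zero set $Z_+\cup Z_-$. Over disjoint neighborhoods $U_\pm$ of $Z_\pm$ there is a bundle isomorphism $\Phi: T_x\oplus T_y\to T_x\oplus T_x$ such that $\Phi v=s$. It preserves orientation over $U_+$ and reverses it over $U_-$.
\end{lemma}

\noindent {\bf Proof}. Clearly, $s=0$ if and only if $N_x=N_y$. The first component of $v$ vanishes if and only if $a_y\in N_x$. In that case $a_y, J_xa_y$ is a basis of $N_x$, and the second component vanishes if and only if this basis lies in $N_y$. So $v=0$ is also equivalent to $N_x=N_y$.

Put $c=(J_xa_y)\cdot b_y$. Since $J_xa_y$ is orthogonal to $a_y$, we have
$$
J_xa_y=p_yJ_xa_y+c\,b_y.
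$$
The left-hand side lies in $N_x$, so applying $p_x$ gives
\begin{equation} \label{key}
p_x(p_yJ_xa_y)=-c\,p_xb_y.
\end{equation}
Thus, wherever $c\neq 0$, the map $\Phi(\xi,\eta)=(\xi,-c^{-1}p_x\eta)$ takes $v$ to $s$.

On $Z_\pm$ we have $J_x=\pm J_y$, whence $c=\pm1$ and $\Phi(\xi,\eta)=(\xi,\mp\eta)$. The sign $\mp$ has no effect on orientation because $\dim T_y$ is even. The orientations of $T_x$ and $T_y$ agree on $Z_+$ and disagree on $Z_-$. So $\Phi$ is an isomorphism that preserves orientation on $Z_+$ and reverses it on $Z_-$. By continuity, the same holds nearby.
\proofend

\noindent {\bf Proof of Theorem \ref{nonexist}}. Make the zeros of $v$ non-degenerate by a perturbation with compact support in $U_+\cup U_-$. If $U_-$ contains no degenerate zeros, leave $v$ unchanged there. Perturb $s$ accordingly, keeping $s=\Phi v$ on $U_+\cup U_-$. The two sections still have the same zeros, with equal signs in $U_+$ and opposite signs in $U_-$.

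Let $I_\pm$ be the algebraic number of zeros of $v$ in $U_\pm$. Applying (A) to $v$, we get
$$
I_++I_-=\chi(M\times M)=\chi^2.
$$
The bundle $T_x\oplus T_x$ is pulled back from the bundle $TM\oplus TM$ over $M$. The latter has a nowhere zero section, because its rank $4n$ exceeds $\dim M$. Applying (A) to $s$, we get
$$
I_+-I_-=0.
$$
Therefore $I_-=\chi^2/2$. If $Z_-$ were empty, we would have $I_-=0$, so the first statement is proved.

Now let $M$ be generic. We check that every $(x,y)\in Z_-$ is a non-degenerate zero of the original $s$, and hence of $v$. Regard the Grassmannian as the manifold of orthogonal projections of rank $2n$, so that the Gauss map is $x\mapsto p_x$. Its tangent space at $p_x=p_y$ is identified with ${\rm Hom}(N_y,T_y)$ by restricting operators to $N_y$. Since $p_y$ annihilates $a_y$ and $b_y$, we can write $s=((p_x-p_y)a_y,(p_x-p_y)b_y)$. Hence, at the zero $(x,y)$,
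$$
ds(\xi,\eta)=(\delta a_y,\delta b_y),\quad {\rm where}\quad \delta=dp_x(\xi)-dp_y(\eta).
$$
Genericity says exactly that $(\xi,\eta)\mapsto\delta$ is an isomorphism onto the tangent space of the Grassmannian. So $ds$ is an isomorphism as well.

Thus no perturbation is made in $U_-$, and each point of $Z_-$ contributes $\pm1$ to $I_-$. It follows that there are at least $\chi^2/2$ ordered, and so at least $\chi^2/4$ unordered, negatively parallel pairs.
\proofend

It remains to justify the word ``generic''. This is easy because negatively parallel pairs stay away from the diagonal.

\begin{lemma} \label{genpos}
Generic embeddings form an open and dense subset of the space of embeddings $M\to\R^{2n+2}$ with the $C^\infty$ topology.
\end{lemma}

\noindent {\bf Proof}. Let $G^+$ be the Grassmannian of oriented $2n$-planes, and let $-T$ denote the plane $T$ with its orientation reversed. Genericity means that the map
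$$
H:M\times M\to G^+\times G^+,\quad H(x,y)=(T_x,-T_y),
$$
is transversal to the diagonal $\Delta\subset G^+\times G^+$. This is an open condition since $M$ is compact.

To prove density, move $M$ by the maps $z\mapsto z+P(z)$, where $P$ ranges over a small ball in the space of polynomial maps $\R^{2n+2}\to\R^{2n+2}$ of degree at most 3. We obtain a family of maps $H_P$, and $H_P(x,x)$ never lies in $\Delta$. For $x\neq y$, choose an affine function $\ell$ with $\ell(x)=1$ and $\ell(y)=0$. For any matrix $A$, the cubic map $z\mapsto \ell(z)^2A(z-x)$ has differential $A$ at $x$ and $0$ at $y$. So, by varying $P$, we can move the tangent spaces at $x$ and $y$ independently in arbitrary directions; that is, $P\mapsto H_P(x,y)$ is a submersion. The family is therefore transversal to $\Delta$. By the parametric transversality theorem \cite[Chapter 3]{Hi}, so is $H_P$ for almost every $P$.
\proofend

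\begin{remark} \label{immersed}
{\rm In the proof of Theorem \ref{nonexist}, embeddedness served only to produce the frame $a_x,b_x$. The same proof applies to any immersion with trivial normal bundle.
}
\end{remark}

\section{An explicit odd-dimensional skew sphere} \label{pf2}

The plan of the construction is that of \cite{T-T}, which builds on \cite{G-S}: take a graph over a slightly asymmetric convex hypersurface, separate even and odd parts, and test the resulting equation on the Hopf vector field. In \cite{T-T} the test is applied near finitely many circles and is combined with estimates elsewhere. With the choice of functions below, it succeeds at every point and there are no error terms.

Identify $\R^{2n}$ with $\C^n$, with the dot product $\xi\cdot\eta={\rm Re}\sum \xi_j\bar\eta_j$. Expressions such as $\bar z^2$ and $\bar z\bar\xi$ are understood coordinatewise. Define real functions $f,g$ by
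$$
g+if=\frac13\,(z_1^3+\dots+z_n^3).
$$
Their gradients in $\C^n$ are $\nabla g=\bar z^2$ and $\nabla f=i\bar z^2$. Define $\phi:S^{2n-1}\to\C^n\times\R$ by
$$
\phi(z)=\left(z+\eps(\bar z^2-2gz),\ \ \eps f-2\eps^2fg\right).
$$
For small $\eps>0$, this is an embedding close to the standard one. For $\xi\in z^\perp$,
$$
d\phi_z(\xi)=\left(\xi+\eps L\xi,\ \ \eps\,df(\xi)-2\eps^2d(fg)(\xi)\right),
$$
where
$$
L\xi=2\bar z\bar\xi-2g\xi-2\,dg(\xi)\,z.
$$

\begin{lemma} \label{parall}
Let $\eps>0$ be sufficiently small. If the tangent space at $\phi(z)$ is parallel to the one at another point, then
\begin{equation} \label{test}
df(L\xi)+2\,d(fg)(\xi)=0\quad \mbox{for all }\ \xi\in z^\perp.
\end{equation}
\end{lemma}

\noindent {\bf Proof}. We have $L\xi\cdot z=2\bar z^2\cdot\xi-2\,dg(\xi)=0$, so $L$ preserves $z^\perp$. For small $\eps$, the tangent space at $\phi(z)$ therefore projects isomorphically onto $z^\perp\subset\C^n$. Hence the other point must be $\phi(-z)$.

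When $z$ is replaced by $-z$, the form $df$ is unchanged, while $L$ and $d(fg)$ change sign. Taking the sum and the difference of $d\phi_z(\xi)$ and $d\phi_{-z}(\xi)$, we see that the common tangent space contains the vectors
$$
(\xi,\ \eps\,df(\xi))\quad {\rm and}\quad (L\xi,\ -2\eps\,d(fg)(\xi))
$$
for all $\xi\in z^\perp$. The vectors of the first kind already fill a space of dimension $2n-1$. So the tangent space is the graph of $\eps\,df$ over $z^\perp$. The vectors of the second kind lie on this graph, which is (\ref{test}).
\proofend

\noindent {\bf Proof of Theorem \ref{exist}}. We show that (\ref{test}) fails for $\xi=iz$ at every point $z$. Since $g+if$ is a homogeneous complex cubic,
$$
df(z)=3f,\quad df(iz)=3g,\quad dg(iz)=-3f.
$$
It follows that $L(iz)=-2\nabla f-2g\,iz+6fz$, and
$$
df(L(iz))=-2|\nabla f|^2-6g^2+18f^2,\qquad 2\,d(fg)(iz)=6g^2-6f^2.
$$
Since $|z|=1$, we have $|3f|=|\nabla f\cdot z|\leq|\nabla f|$. The left-hand side of (\ref{test}) is thus
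$$
12f^2-2|\nabla f|^2\leq-\frac23\,|\nabla f|^2=-\frac23\sum|z_j|^4<0.
$$
By Lemma \ref{parall}, $\phi$ is a skew brane for all sufficiently small $\eps>0$.
\proofend

\end{document}
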